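\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\title[Null-form wave systems on conic ends]{Global existence of null-form wave systems on asymptotically conic manifolds}
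\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that multiple-speed quasilinear wave systems with the null condition have global small solutions on every non-trapping asymptotically conic three-manifold. The metric need not be small or asymptotically flat. The cross-section of the limiting cone is arbitrary, and the cone may be approached at any rate $r^{-\rho}$, $\rho>0$. We also treat systems in which each component has its own metric, and we allow trapping when the resolvent is polynomially bounded. This extends a theorem of Wang and Yu on small short-range perturbations of Euclidean space.
\end{abstract}

\keywords{null condition; asymptotically conic manifold; multiple speeds; local energy estimates}
\subjclass[2020]{35L72, 58J45, 35L05}
\maketitle

\section{Introduction}

We study small solutions of the quasilinear system
\begin{equation}\label{pde}
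\begin{cases}
\pt^2u^I-\Delta_{\gm_I}u^I=N^I(u):=Q^{I,\alpha\beta\gamma}_{JK}\pa_\alpha u^J\pa_\beta\pa_\gamma u^K+B^{I,\alpha\beta}_{JK}\pa_\alpha u^J\pa_\beta u^K,\\
(u,\pt u)|_{t=0}=(u_0,u_1),\qquad I=1,\dots,M,
\end{cases}
\end{equation}
on a three-dimensional manifold with Riemannian metrics $\gm_1,\dots,\gm_M$. Wang and Yu \cite{WY} proved global existence under the null condition when $\gm_I=c_I^{-2}\gm$, the speeds $c_I$ are distinct, and $\gm$ is a small perturbation of the flat metric on $\R^3$ which decays like $|x|^{-\rho}$ with $\rho>1$. They asked what happens on general non-trapping asymptotically Euclidean manifolds. We shall see that the smallness, the restriction $\rho>1$, and even the flatness at infinity can be dropped.

In flat space, quadratic terms can make small solutions blow up \cite{Jo}. Christodoulou \cite{Ch} and Klainerman \cite{Kl} showed that the null condition prevents this. The versions with several speeds are due to Yokoyama \cite{Yo} and Sideris--Tu \cite{ST}, and to Metcalfe--Sogge \cite{MS} outside obstacles. Systems with anisotropic light cones and constant coefficients have been studied by Anderson \cite{An} and Klainerman--Wang \cite{KW} for cubic terms, and by X. Wang \cite{XW} for certain quadratic terms.

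Since \cite{WY}, null forms have been treated on many asymptotically flat backgrounds with a single light cone. We mention the work of Yang \cite{Ya} on time-dependent metrics, of Looi--Tohaneanu \cite{LT} on semilinear equations under a local energy hypothesis, and of Dafermos--Holzegel--Rodnianski--Taylor \cite{DHRT} and Hintz \cite{Hi} in the presence of trapping. On hyperbolic space no null condition is needed \cite{DW}. On asymptotically conic manifolds the linear theory is well developed \cite{VW,RT,BR}, and there are small data results for power nonlinearities \cite{Zh}. We know of no earlier global theorem for general null forms on such manifolds. One obstacle is that a cone usually has no rotational symmetry, not even asymptotically.

We now describe the setting. Let $X$ be a connected three-manifold which is the union of a compact set and an end $(2,\infty)\times Y$, where $Y$ is a closed connected surface. Points of the end are written $(r,y)$, and $r$ is extended to a smooth proper function $X\to[1,\infty)$. Fix finitely many vector fields $\pa_x=(\pa_1,\pa_2,\dots)$ which span every tangent space, and a positive density $dx$. For large $r$ we take them homogeneous of degrees $-1$ and $3$ under dilations. On $\R^3$ one may use the coordinate fields and Lebesgue measure. We put $\pa_0=\pt$ and $\pa=(\pt,\pa_x)$. The class $\Sy^m$ consists of the smooth functions on $X$ with $|\pa_x^\alpha a|\le C_\alpha r^{m-|\alpha|}$ for all $\alpha$.

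For each $I$, let $c_I$ be a positive smooth function on $Y$ and let $h_I$ be any metric on $Y$. We assume that, for some $\rho>0$, on the end
\begin{equation}\tag{H1}\label{H1}
(\gm_I-\gm_I^0)(\pa_i,\pa_j)\in\Sy^{-\rho},\qquad \gm_I^0=dr_I^2+r_I^2h_I,\quad r_I=r/c_I(y).
\end{equation}
We also assume that for each $\chi\in C_0^\infty(X)$ there are $C$ and $n_0$ such that
\begin{equation}\tag{H2}\label{H2}
\|\chi(-\Delta_{\gm_I}-z)^{-1}\chi\|_{L^2\to L^2}\le C(1+|z|)^{n_0},\qquad z\in\mathbb C\setminus[0,\infty).
\end{equation}
The following fact is known: \emph{if $\gm_I$ satisfies \eqref{H1} and every geodesic leaves every compact set, then \eqref{H2} holds with $n_0=0$.} The bound near $z=0$ is due to Bouclet--Royer \cite{BR}. For the other energies see \cite{CV,RT}, and for the reduction of \eqref{H1} to the normal form used in those papers see the appendix of \cite{BM}. The asymptotically Euclidean case is also contained in \cite{MST}.

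The speeds are distinct in the sense that the light cone $t=r_J$ is non-characteristic for the other components:
\begin{equation}\tag{H3}\label{H3}
|dr_J|_{\gm_I^0}\ne1\quad\text{everywhere on the end, if } I\ne J .
\end{equation}
With $b=c_I/c_J$ we have $|dr_J|^2_{\gm^0_I}=b^2+|db|^2_{h_I}$. So \eqref{H3} holds for distinct constant speeds, whatever the $h_I$. In general, by looking at the minimum of $b$, we see that \eqref{H3} forces $b>1$ everywhere or $b<1$ everywhere.

The coefficients $Q$ and $B$ are real and belong to $\Sy^0$. Write $dV_{\gm_I}=\varrho_I\,dx$. The symmetry condition is that, for some constants $b_I>0$,
\begin{equation}\label{sym}
b_I\varrho_IQ^{I,\alpha\beta\gamma}_{JK}=b_I\varrho_IQ^{I,\alpha\gamma\beta}_{JK}=b_K\varrho_KQ^{K,\alpha\beta\gamma}_{JI}.
\end{equation}
The null condition concerns only self-interactions and only the outgoing direction:
\begin{equation}\label{nc}
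Q^{I,\alpha\beta\gamma}_{II}\xi_\alpha\xi_\beta\xi_\gamma,\quad B^{I,\alpha\beta}_{II}\xi_\alpha\xi_\beta\in\Sy^{-\rho},\qquad \xi_\alpha=\pa_\alpha(r_I-t).
\end{equation}
Finally, let $\lambda_I$ be the first positive eigenvalue of $-\Delta_{h_I}$, and set
\[
\nu=\min_I\sqrt{\tfrac14+\lambda_I}>\tfrac12 .
\]

\begin{theorem}\label{thm}
Assume \eqref{H1}--\eqref{H3}, \eqref{sym} and \eqref{nc}. Let $0\le s<1/2$, and suppose that either
\begin{enumerate}
\item[(a)] the $\gm_I$ are constant multiples of one non-trapping metric, or
\item[(b)] $s>1-\nu$.
\end{enumerate}
For every $\delta>0$ there are $\kappa\in\mathbb N$ and $\ep_0,C>0$ with the following property. If the data are smooth, $u_0\to0$ at infinity, and
\begin{equation}\label{small}
\ep:=\sum_{|\alpha|\le\kappa}\big\|r^{s+\min(|\alpha|,5)}\pa_x^\alpha(\pa_xu_0,u_1)\big\|_{L^2}\le\ep_0,
\end{equation}
then \eqref{pde} has a unique smooth solution on $[0,\infty)\times X$. It satisfies
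\begin{gather*}
\|\pa u(t)\|_{L^2}\le C\ep,\qquad \|\pa u(t)\|_{H^\kappa}\le C\ep(1+t)^\delta,\\
|\pa u|\le C\ep\big((t+r)^{-1}+(t+r)^{-1/2+\delta}r^{-1}\big),
\end{gather*}
and in case {\rm(b)} it satisfies $|\pa u|\le C\ep(t+r)^{-1}$. Each $u^I$ scatters in the energy norm to a solution of $\pt^2v=\Delta_{\gm_I}v$.
\end{theorem}

In case (a) with distinct constant speeds, \eqref{H2} and \eqref{H3} are automatic, and one can take $s=0$. Thus global existence holds on every non-trapping asymptotically conic manifold, with no more decay of the data than in \cite{WY}. In case (b) an admissible $s$ always exists, so small compactly supported data are always covered. The choice $s=0$ is admissible if all $\lambda_I>3/4$.

\begin{remark}
The setting of \cite{WY} is $X=\R^3$ and $\gm_I=c_I^{-2}\gm$, with $h_I$ round and $\lambda_I=2$. Their structural conditions imply \eqref{sym}, with $b_I=c_I^3$, and \eqref{nc}. Both cases of the theorem then apply with $s=0$, for every non-trapping $\gm$ and every $\rho>0$.
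\end{remark}

\begin{remark}
Every metric $h$ on $\mathbb S^2$ is the cross-section of a non-trapping metric on $\R^3$. Take $dr^2+r^2h_r$, where $h_r$ passes from the round metric to $h$ slowly as a function of $\log r$. Then $r^2$ is strictly convex. Such metrics obey the hypothesis of \cite{WY} only with $\rho=0$ and a large constant. Unless $h$ has curvature one, they are not asymptotically flat in any coordinates.
\end{remark}

\begin{remark}
In case (b) the metrics may be unrelated on compact sets, and the $h_I$ may be unrelated too. For metrics on $\R^3$ which tend to constant matrices $A_I$, \eqref{H3} says that the differences $A_I-A_J$ are definite. Trapping is allowed as long as \eqref{H2} holds; see \cite{Da} for resolvent bounds with hyperbolic trapped sets.
\end{remark}

\begin{remark}
Our $\kappa$ is large and depends on $\rho$, whereas \cite{WY} needs only $\kappa=9$. In this one respect their theorem is not superseded. We do not know whether the threshold in (b) is sharp, and we do not treat manifolds with several ends.
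\end{remark}

The proof uses the vector fields which are tangent to all the light cones at once. Modules of this kind are familiar in linear scattering theory \cite{BVW}. These fields do not commute with the wave operators, even approximately. The main step, Proposition \ref{main}, shows that regularity with respect to them nevertheless propagates, at the cost of a small power of $t$ and a fixed number of ordinary derivatives. Both losses are recovered by interpolation with a high order energy estimate.

Several ingredients are adapted from earlier work. Local energy decay with a loss is used as a black box in \cite{MS,DHRT}. The elliptic use of scaling inside the cone goes back to \cite{KS,MTT}, and the weighted multiplier near the cone is Alinhac's ghost weight \cite{Al}. Our estimate along the other cones is a crude relative of Tataru's trace theorem \cite{Ta}. We obtain sharp decay by integrating along characteristics, as in \cite{LR}, and by passing to a time integral of the solution, as in \cite{AAG}.

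\section{Preliminaries}

Decreasing $\rho$, we assume that it is irrational and less than $1/6$. An expression such as $\Sy^{-1}\pa_x$ denotes the set of finite sums of the indicated products. For instance, $[\pa_i,\pa_j]\in\Sy^{-1}\pa_x$ and $\Delta_{\gm_I}\in\Sy^0\pa_x^2+\Sy^{-1}\pa_x$. We use Hardy's inequality $\|r^{s-1}f\|_{L^2}\ls\|r^s\pa_xf\|_{L^2}$, valid for $s\ge0$ and $f\to0$ at infinity.

When $I$ is fixed we drop it from the notation and write $P=\pt^2-\Delta_{\gm_I}$. Gradients and integrations by parts then refer to $\gm_I$.

\subsection{Light cones and vector fields}

\begin{lemma}\label{eik}
There is a positive smooth function $\phi_I$ on $X$ with $\phi_I-r_I\in\Sy^{1-\rho}$ on the end and $|\nabla\phi_I|_{\gm_I}^2-1\in\Sy^{-2}$.
\end{lemma}

\begin{proof}
Start with $\phi=r_I$, and suppose that $e=|\nabla\phi|^2-1\in\Sy^{-j\rho}$ for some $j\ge1$. Solve $2\pa_{r_I}\psi=-e$ along the rays $y=\mathrm{const}$, integrating from a fixed radius if $j\rho<1$ and from infinity otherwise. Then $\psi\in\Sy^{1-j\rho}$, and the error for $\phi+\psi$ lies in $\Sy^{-(j+1)\rho}$. After finitely many steps we extend the result from large $r$ to $X$.
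\end{proof}

For large $r$, the pair $(\phi_I,y)$ gives coordinates in which $\gm_I$ differs from $d\phi_I^2+\phi_I^2h_I$ by a tensor of class $\Sy^{-\rho}$. We translate time so that the data are given at a large time $t_0$, and we work on $[t_0,\infty)\times X$. Put
\[
T=t+r,\qquad q_J=\phi_J-t,\qquad \C_J(\eta)=\{|q_J|\le\eta t\}.
\]
By \eqref{H3} we can fix $\eta_0$ small and $t_0$ large so that the sets $\C_J(3\eta_0)$ are disjoint and lie where the above coordinates are valid. We can also arrange that, for $I\ne J$, the function $1-|\nabla\phi_J|^2_{\gm_I}$ has one sign and is bounded away from zero on $\C_J(3\eta_0)$.

On $\C_J(3\eta_0)$ we have $t\sim r\sim T$, while outside $\C_J(\eta_0)$ we have $|q_J|\sim T$. ``Off the cones'' means outside all the $\C_J(\eta_0)$. Let $\chi_J$ be a smooth function of $q_J/t$ which equals one on $\C_J(2\eta_0)$ and is supported in $\C_J(3\eta_0)$.

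Let $\A$ be the algebra of smooth functions $a(t,x)$ for which all $(T\pt)^j(r\pa_x)^\alpha a$ are bounded. Let $\V$ be the set of vector fields $V\in\A\,T\pt+\A\,r\pa_x$ such that $Vq_J\in\A q_J+\A$ for every $J$. This is an $\A$-module and a Lie algebra, and it contains $\pa$. We denote by $\Gamma$ the following collection of elements of $\V$:
\begin{gather*}
\pt,\qquad \Gamma_0=r\prod_J\frac{q_J}{T}\,\pt,\qquad \Gamma_i=r\pa_i+\sum_J\chi_J\,(r\pa_i\phi_J)\,\pt,\\
S=\Big(t+\sum_J\chi_J\,(r\pa_r\phi_J-\phi_J)\Big)\pt+r\pa_r .
\end{gather*}
Here $r\pa_r$ is extended smoothly to $X$. On $\C_J(2\eta_0)$ we have $\Gamma_iq_J=0$ and $Sq_J=q_J$.

The fields $\Gamma$ generate $\V$. Indeed, off the cones they generate $r\pt$, then $r\pa_x$, and then $t\pt$. On $\C_J(2\eta_0)$, any $V\in\V$ is a combination of the $\Gamma_i$ plus a field $a\pt$ with $a\in\A q_J+\A$. On that set we also have
\begin{equation}\label{split}
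\pa_\alpha+(\pa_\alpha q_J)\pt\in r^{-1}\V .
\end{equation}
All the fields $\Gamma$ other than $S$ lie in $r\A\pa$. By inspection,
\begin{equation}\label{brackets}
[\pa,\Gamma]\subset\A\pa,\qquad [\pt,\Gamma]\subset\A\pt .
\end{equation}

A \emph{word of type $(k,m)$} is a product, in any order, of at most $k$ fields from $\Gamma$ and at most $m$ fields from $\pa$. Let $\D^{k,m}$ be the $\A$-span of these words. We set
\[
|f|_{k,m}=\sum_{D\text{ of type }(k,m)}|Df|,\qquad |f|_k=|f|_{k,0}.
\]
The letters of a word can be permuted modulo shorter words. Powers of $r$ and $T$ can be taken out of $|\cdot|_{k,m}$. By \eqref{brackets},
\[
|\pa v|_{k,m}\sim\sum_{D\text{ of type }(k,m)}|\pa Dv|,\qquad |\Gamma v|_{k,m}\ls T|\pa v|_{k,m}.
\]

\subsection{Commutation and null forms}

\begin{lemma}\label{comm}
Every word $D$ of type $(k,m)$ satisfies
\begin{equation}\label{comm1}
PD\in\D^{k,m}P+r^{-1}\D^{k,m}\pa .
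\end{equation}
Moreover, for $k\ge1$,
\begin{equation}\label{comm2}
|PSv|_{k-1,m}\ls|Pv|_{k,m}+r^{-1}|\pa v|_{k,m}^{1-\rho}\,|\pa v|_{k-1,m+1}^{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Consider an operator $E\in\A\pa^2+r^{-1}\A\pa$, and write $E(\xi)$ for its principal symbol. Off the cones, $E\in r^{-1}\D^{1,0}\pa$. On $\C_J(2\eta_0)$, \eqref{split} gives
\begin{equation}\label{second}
E-E(dq_J)\pt^2\in r^{-1}\D^{1,0}\pa .
\end{equation}
If $J\ne I$, we can apply this to $P$ and solve for $\pt^2$. On $\C_I(2\eta_0)$, the field $q\pt$ belongs to $\V$. Therefore
\begin{equation}\label{crit}
E\in\A P+r^{-1}\D^{1,0}\pa\quad\text{if}\quad E(dq)\in r^{-1}(\A q+\A)\ \text{ on }\C_I(2\eta_0).
\end{equation}

Let $p$ be the bilinear form of the principal symbol of $P$, so that $p(dq,dq)\in\Sy^{-2}$. If $V$ is one of the fields $\Gamma$, then $E=[P,V]$ is of the above kind, and
\[
E(dq)=2p\big(dq,d(Vq)\big)-V\big(p(dq,dq)\big).
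\]
Since $Vq\in\A q+\A$, the condition in \eqref{crit} holds. Also $[P,\pa]\subset r^{-1}\D^{0,1}\pa$. Induction on the length of $D$ now gives \eqref{comm1}.

The wave operator of the exact cone satisfies $[P^0,t\pt+r\pa_r]=2P^0$, and $S-t\pt-r\pa_r\in r^{1-\rho}\A\pt$. Hence $E=r^\rho([P,S]-2P)$ belongs to $\A\pa^2+r^{-1}\A\pa$. As $Sq=q$ on $\C_I(2\eta_0)$, we have $E(dq)\in r^{\rho-2}\A$ there, and \eqref{crit} applies again. Thus $e=([P,S]-2P)v$ obeys the two bounds
\[
|e|_{k-1,m}\ls|Pv|_{k-1,m}+r^{-1-\rho}|\pa v|_{k,m},\qquad |e|_{k-1,m}\ls r^{-\rho}|\pa v|_{k-1,m+1}.
\]
Taking a geometric mean with weights $1-\rho$ and $\rho$ gives \eqref{comm2}.
\end{proof}

We need more precise information on $\C_I(2\eta_0)$. In the coordinates $(t,\phi,y)$, put $L=\pt+\pa_\phi$, and let $Z$ be a finite family of vector fields spanning $TY$. On this set $\V$ is generated by
\begin{equation}\label{local}
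\phi L,\quad Z,\quad q\pt,\quad \pt .
\end{equation}
With $\bar\pa v=\nabla v+(\pt v)\nabla\phi$, it follows that
\begin{equation}\label{good}
|Vv|\ls r|\bar\pa v|+\la q\ra|\pa v|\quad\text{on }\C_I(2\eta_0),\qquad V\in\V .
\end{equation}

\begin{lemma}\label{cone}
On $\C_I(2\eta_0)$,
\begin{equation}\label{cone1}
\phi P=2(\phi L+1)\pt+G,\qquad G\in r^{-1}\D^{1,0}\Gamma+r^{-\rho}\D^{1,0}\pa .
\end{equation}
If $D$ is a product of at most $k$ of the fields \eqref{local}, then on this set
\begin{equation}\label{cone2}
|PDv|\ls|Pv|_k+r^{-2}|\Gamma v|_k+r^{-1-\rho}|\pa v|_k .
\end{equation}
\end{lemma}

\begin{proof}
The wave operator of $d\phi^2+\phi^2h$ is
\[
P^0=(2L+2\phi^{-1})\pt-L^2-2\phi^{-1}L-\phi^{-2}\Delta_h .
\]
The operator $r^\rho(P-P^0)$ lies in $\A\pa^2+r^{-1}\A\pa$, and its symbol at $dq$ lies in $\Sy^{\rho-2}$. So \eqref{second} gives \eqref{cone1}.

The operator $K=2(\phi L+1)\pt$ commutes with $\phi L$, $Z$ and $\pt$, and it satisfies $K\,q\pt=(q\pt-1)K$. Hence $KD=\tilde DK$, where $\tilde D-D\in\D^{k-1,0}$. Consequently
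\[
\phi PD=\tilde D\,\phi P+GD-\tilde DG .
\]
Since $GD-\tilde DG\in r^{-1}\D^{k,0}\Gamma+r^{-\rho}\D^{k,0}\pa$, we obtain \eqref{cone2}.
\end{proof}

Let $N^I_{II}$ be the part of $N^I$ in which $J=K=I$.

\begin{lemma}\label{null}
On $\C_I(2\eta_0)$,
\[
|N^I_{II}|_{k,m}\ls\sum_{k_1+k_2\le k}\big(r^{-1}|\Gamma u^I|_{k_1,m+1}+r^{-\rho}|\pa u^I|_{k_1,m+1}\big)|\pa u^I|_{k_2,m+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{split} and \eqref{second}, we may replace $\pa_\alpha$ by $-(\pa_\alpha q)\pt$ and $\pa_\beta\pa_\gamma$ by $(\pa_\beta q)(\pa_\gamma q)\pt^2$. The errors lie in $r^{-1}\D^{0,1}\Gamma$. The coefficients of the remaining terms $\pt u^I\pt^2u^I$ and $(\pt u^I)^2$ belong to $\Sy^{-\rho}$, by \eqref{nc} and Lemma \ref{eik}. Now use the Leibniz rule.
\end{proof}

\subsection{Sobolev-type inequalities}
We introduce the weights
\[
\dd=\min\big(r,\min_J\la q_J\ra\big),\quad \dd_I=\min(r,\la q_I\ra),\quad
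\mu_I=\min\big(r^{1/2},\min_{J\ne I}\la q_J\ra^{1/2}r^{1/3}\big).
\]
Thus $1\le\mu_I\le r^{1/2}$, and $\mu_I\sim r^{1/2}$ except near the cones of the other components.

\begin{lemma}\label{sob}
Every point has a neighborhood $\Omega$ in the closed future of the initial slice on which $T$, $r$ and all the $\la q_J\ra$ vary by bounded factors, and such that at this point
\[
|f|\ls(Tr^2\dd)^{-1/2}\big\||f|_3\big\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
For bounded $T$ this is the usual embedding. Otherwise, freeze $T$, $r$ and $\dd$ at the given point. Off the cones, rescale $t$ by $T$ and $x$ by $r$. On $\C_J(\eta_0)$, use the coordinates $(\phi_J/T,q_J/\dd,y)$. In either case a box of small fixed size has volume comparable to $Tr^2\dd$, and on it the coordinate derivatives of order at most three are bounded by $|f|_3$. Apply the embedding $H^3\subset L^\infty$ in four dimensions.
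\end{proof}

\subsection{Local energy estimates}
The next lemma converts \eqref{H2} into a space-time estimate by a standard gluing argument; compare \cite{Bu}.

\begin{lemma}\label{led}
For every $\sigma>0$ there is $\ell$ such that solutions of $Pv=0$ with $C_0^\infty$ data satisfy
\[
\|r^{-1/2-\sigma}\pa v\|_{L^2([t_0,\infty)\times X)}\ls\|\pa v(t_0)\|_{H^\ell}.
\]
\end{lemma}

\begin{proof}
We may assume $2\sigma<\rho$. Let $w$ be defined for $\phi\ge R$ and vanish on $\phi=R$, and let $Pw$ be supported in $\phi\le3R$. Multiply $Pw$ by $f\nabla\phi\cdot\nabla w+fw/\phi$, where $f=1-\frac12(R/\phi)^{2\sigma}$. The term on $\phi=R$ has the favorable sign, and the terms on time slices are bounded by the energy. The bulk density is
\[
\frac{f'}2\big((\pt w)^2+(\pa_\phi w)^2\big)+\Big(\frac f\phi-\frac{f'}2\Big)\frac{|d_yw|_h^2}{\phi^2}-\frac{f''}{2\phi}w^2
+O(\phi^{-1-\rho})\Big(|\pa w|^2+\frac{w^2}{\phi^2}\Big).
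\]
For large $R$ the last term is absorbed by the others. Together with the energy identity this gives
\begin{equation}\label{mor}
\big\|r^{-1/2-\sigma}(|\pa w|+|w|/r)\big\|_{L^2}\ls\|\pa w(t_0)\|_{L^2}+\|Pw\|_{L^2}.
\end{equation}

Choose $\psi_1(x)$ vanishing near $\{\phi\le R\}$ and equal to one for $\phi\ge2R$. Choose $\psi_2(x)$ vanishing for $\phi\le2R$ and equal to one for $\phi\ge3R$. Let $w$ be the free Dirichlet wave on $\{\phi\ge R\}$ with the data of $\psi_2v$. Let $\psi_0(t)$ vanish near $t_0$ and equal one for $t\ge t_0+1$.

The function $\tilde v=\psi_0(v-\psi_1w)$ has zero data, and $P\tilde v$ is supported in a fixed compact subset of $X$. By \eqref{mor} for the functions $\pt^jw$, and by energy estimates on $[t_0,t_0+1]$,
\[
\|\pt^jP\tilde v\|_{L^2}\ls\|\pa v(t_0)\|_{H^{j+1}} .
\]
The Laplace transform in $t$, Plancherel's theorem and \eqref{H2} now bound $\tilde v$ and $\pt^2\tilde v$ in $L^2([t_0,\infty)\times\{\phi\le4R\})$ by $\|\pa v(t_0)\|_{H^\ell}$, for some $\ell$. Elliptic regularity then bounds $v$ and $\pa v$ in $L^2([t_0,\infty)\times\{\phi\le3R\})$. To finish, apply \eqref{mor} to $\psi_1v$.
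\end{proof}

\subsection{An elliptic estimate}
The following lemma is where $\nu$ enters. Its proof uses the compactness method of \cite{AL}. Write $B_R=\{\phi\le R\}$.

\begin{lemma}\label{ell}
Let $0<\vartheta<\min(1,\nu-\frac12)$ and let $R$ be large. If $|\Delta v|\le1/r$ on $B_R$ and $|\nabla v|\le1$ on $\pa B_R$, then $|\nabla v|\ls R^{1-\vartheta}$ on $B_{R/2}$.
\end{lemma}

\begin{proof}
We first claim that there are $\theta\in(0,1)$ and $R_0$ such that every harmonic function $w$ on $B_{R'}$, with $R'\ge R_0$, satisfies
\begin{equation}\label{osc}
\osc_{B_{\theta R'}}w\le\theta^\vartheta\osc_{B_{R'}}w .
\end{equation}
By separation of variables, a harmonic function bounded by one on the exact cone $(0,1)\times Y$ has oscillation at most $C\theta^{\nu-1/2}$ on $\{\theta\}\times Y$, for $\theta\le1/4$. Fix $\theta$ with $C\theta^{\nu-1/2}<\theta^\vartheta$. Suppose \eqref{osc} fails along a sequence $R'\to\infty$. After normalizing and rescaling, a subsequence converges locally smoothly on $(0,1)\times Y$ to such a harmonic function. By the maximum principle, the left side of \eqref{osc} equals the oscillation on $\pa B_{\theta R'}$. This is a contradiction.

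Next, there is a function $\psi=O(r)$ with $\Delta\psi\ge1/r$. To see this, note that $\Delta\phi\ge1/\phi$ for large $r$, and add to $C\phi$ the finite energy solution of a Poisson equation with a suitable $C_0^\infty$ source. That solution is bounded. Using $\psi$ as a barrier, we find that on $B_{R'}$ the function $v$ differs by $O(R')$ from the harmonic function with the same boundary values.

Since $Y$ is connected, $\omega(R')=\osc_{B_{R'}}v$ therefore satisfies $\omega(R)\ls R$. By \eqref{osc}, it also satisfies $\omega(\theta R')\le\theta^\vartheta\omega(R')+CR'$. Iteration gives $\omega(R')\ls R'^{\vartheta}R^{1-\vartheta}$ for $R_0\le R'\le R$. The interior gradient estimate on balls of radius comparable to $r$ completes the proof.
\end{proof}

\section{Energy and local energy estimates}

In this section $I$ is fixed and $v$ is a smooth function on $[t_0,\infty)\times X$. For $\gamma\ge0$ we measure growth by
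\begin{gather*}
\|f\|_\gamma=\sup_{\tau\ge1}\tau^{-\gamma}\|f\|_{L^2(\{T\le\tau\})},\\
[v]_{\gamma,k,m}=\sup_{\tau\ge1}\tau^{-\gamma}\big\|\big(|\pa v|_{k,m}+|v|/r\big)(t_0)\big\|_{L^2(\{r\le\tau\})}.
\end{gather*}
Our local energy density is
\[
\I_{k,m}(v)=\mu_I^{-1}|\pa v|_{k,m}+T^{-1}\dd_I^{-1/2}|\Gamma v|_{k,m}.
\]
The second term matters only on $\C_I(\eta_0)$, since elsewhere it is bounded by a multiple of the first. Note that $\I_{k,m}(v)\ls\sum\I_{0,0}(Dv)$, where $D$ runs over the words of type $(k,m)$.

Let $\mathcal H$ be the energy space, and let $U(t)$ be the unitary wave group on it.

\subsection{Estimates without vector fields}

\begin{proposition}\label{base}
For every $\delta>0$ there is $\ell$ such that, for all $\gamma\ge0$,
\begin{equation}\label{base1}
\|\I_{0,0}(v)\|_{\gamma+\delta}\ls[v]_{\gamma,0,\ell}+\big\|\mu|Pv|_{0,\ell}\big\|_\gamma .
\end{equation}
Moreover, for every interval $\mathcal J\subset[t_0,\tau]$,
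\begin{equation}\label{base2}
\Big\|\int_{\mathcal J}U(-t)(0,F(t))\,dt\Big\|_{\mathcal H}\ls\tau^\delta\big\|\mu|F|_{0,\ell}\big\|_{L^2(\mathcal J\times X)} .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for some $\ell$, free waves with $C_0^\infty$ data satisfy
\begin{equation}\label{hom}
\|\I_{0,0}(v)\|_{L^2([t_0,\tau]\times X)}\ls\tau^{\delta/3}\|\pa v(t_0)\|_{H^\ell}.
\end{equation}
The bound for $r^{-1/2}\pa v$ follows from Lemma \ref{led} where $r\le\tau$, and from energy conservation where $r\ge\tau$.

{\bf Along the own cone.}
Let $e=\frac12((\pt v)^2+|\nabla v|^2)$, and let $b$ be a bounded function with $b'(q)=\la q\ra^{-1-\sigma}$, where $\sigma>0$ is small. Then
\begin{equation}\label{ghost}
\pt\big(b(q)e\big)-\Div\big(b(q)\,\pt v\nabla v\big)=-\tfrac12b'(q)\big(|\bar\pa v|^2+(1-|\nabla\phi|^2)(\pt v)^2\big).
\end{equation}
The integral of the last term is controlled by Lemmas \ref{eik} and \ref{led}. Hence $\la q\ra^{-(1+\sigma)/2}\bar\pa v$ is bounded in $L^2$ by the data. By \eqref{good}, this handles the second term of $\I_{0,0}(v)$.

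{\bf Along the other cones.}
In this part of the proof let $q=q_J$ with $J\ne I$, and let $w=\pa_\alpha v$. Then $|Pw|\ls r^{-1}|\pa v|_{0,1}$. By energy conservation and elliptic regularity,
\[
E:=\sup_t\big\||\pa v|_{0,1}(t)\big\|^2_{L^2}\ls\|\pa v(t_0)\|_{H^1}^2 .
\]
For $\theta\ge4t_0$ let $\zeta=\zeta_0(t/\theta)\chi_J$, where $0\le\zeta_0\in C_0^\infty(\frac12,4)$ equals one on $[1,2]$. We claim that
\begin{equation}\label{slab}
\int_{|q|\le\lambda}\zeta w^2\ls\lambda\,\theta^{2/3}E,\qquad\lambda\ge1 .
\end{equation}
Put $\Lambda=\theta^{1/3}$. For $\lambda\ge\Lambda$ the claim is trivial, so assume $\lambda\le\Lambda$.

Let $\mathbf D$ be the connection of the Lorentzian metric $dt^2-\gm_I$. For a compactly supported function $f$, integration by parts gives
\[
\int\mathbf D^2f(\mathbf Dw,\mathbf Dw)=\frac14\int(P^2f)w^2-\int Pw\,\Big(\mathbf Df\cdot\mathbf Dw+\frac12(Pf)w\Big).
\]
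Take $f=\zeta\Lambda\beta(q/\Lambda)$, where $\beta(0)=\beta'(0)=0$ and $0\le\beta''\in C_0^\infty$ equals one on $[-2,2]$. Then
\[
\mathbf D^2f=\zeta\Lambda^{-1}\beta''(q/\Lambda)\,dq\otimes dq+O(\theta^{-1}),\quad |\pa f|+|Pf|\ls1,\quad |P^2f|\ls\theta^{-1}.
\]
So the vector field $\mathbf n=\mathbf Dq$ satisfies
\[
\int_{|q|\le2\Lambda}\zeta\,(\mathbf nw)^2\ls\Lambda E .
\]
Now let $b$ be the odd, continuous, piecewise linear function which equals $q/\lambda$ on $[0,\lambda]$, equals one on $[\lambda,\Lambda]$, and decreases to zero on $[\Lambda,2\Lambda]$. We have
\[
\int\zeta\,b'(q)\,(\mathbf nq)\,w^2=-\int b(q)\big(\Div(\zeta\mathbf n)\,w^2+2\zeta w\,\mathbf nw\big).
\]
Here $\mathbf nq=1-|\nabla\phi_J|_{\gm_I}^2$ has one sign and is bounded away from zero, and $\Div(\zeta\mathbf n)=O(\theta^{-1})$. Therefore
\[
\lambda^{-1}\int_{|q|\le\lambda}\zeta w^2\ls\Lambda^{-1}\theta E+(\theta E)^{1/2}(\Lambda E)^{1/2}\ls\theta^{2/3}E,
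\]
which proves \eqref{slab}. Summing over dyadic $\lambda$ and $\theta$ up to $C\tau$ bounds $\la q_J\ra^{-1/2}r^{-1/3}\pa v$ on $\C_J(\eta_0)$ with a logarithmic loss. Times $t\le4t_0$ are covered by the energy. This completes the proof of \eqref{hom}.

{\bf The source term.}
Let $\mathcal M=(1-\Delta)^j$ act on both components of $\mathcal H$, with $j$ large. By elliptic regularity, the norm on the right of \eqref{hom} is bounded by the $\mathcal H$ norm of $\mathcal M(v,\pt v)(t_0)$. The adjoint of $(v,\dot v)\mapsto\mu^{-1}\dot v$ is $F\mapsto(0,\mu^{-1}F)$. The dual of \eqref{hom}, applied to $\mu\mathcal M^2F$, thus gives
\begin{equation}\label{dual}
\Big\|\mathcal M\int_{\mathcal J}U(-t)(0,F(t))\,dt\Big\|_{\mathcal H}\ls\tau^{\delta/3}\|\mu\mathcal M^2F\|_{L^2(\mathcal J\times X)} .
\end{equation}
This implies \eqref{base2}.

For \eqref{base1}, finite propagation speed allows us to cut off the data and $F=Pv$ to a region $T\le C\tau$. We decompose Duhamel's integral over $t'<t$ dyadically, in the manner of \cite{CK}. Every pair $t'<t$ lies either in one unit interval, or in the left and right halves of a unique larger dyadic interval.

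The pairs of the first kind contribute $O(\|F\|_{L^2})$, because $\I_{0,0}(v)\ls|\pa v|$. The dyadic intervals of a fixed length are disjoint, so by \eqref{hom} and \eqref{dual} they contribute $O(\tau^{2\delta/3}\|\mu\mathcal M^2F\|_{L^2})$ in total. There are $O(\log\tau)$ lengths, and \eqref{base1} follows.
\end{proof}

\subsection{Estimates with vector fields}

\begin{proposition}\label{main}
Let $k\ge0$, $\gamma\ge0$ and $\delta>0$. There is $\ell$, independent of $m$, such that for every $m\ge0$
\begin{equation}\label{main1}
\|\I_{k,m}(v)\|_{\gamma+\delta}\ls\mathcal R_{m+\ell}(v),\qquad
\mathcal R_m(v):=[v]_{\gamma,k,m}+\big\|\mu|Pv|_{k,m}\big\|_\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Write $F=Pv$. Call $\sigma>0$ \emph{admissible} if there is $\ell$ such that, for all $v$ and $m$,
\begin{equation}\label{adm}
\big\|r^{-1/2}|\pa v|_{k,m}\big\|_{\gamma+\sigma}\ls\mathcal R_{m+\ell}(v).
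\end{equation}
It suffices to show that every $\sigma>0$ is admissible. Indeed, \eqref{main1} then follows by applying \eqref{base1} to $Dv$ for all words of type $(k,m)$, and using \eqref{comm1} and $\mu\le r^{1/2}$.

It also suffices to check \eqref{adm} for $m=0$. To see this, let $D$ be of type $(k,m-1)$, and apply the interior $H^2$ estimate on unit balls to $\Delta Dv=\pt^2Dv-PDv$. By \eqref{comm1}, this bounds $|\pa v|_{k,m}$ locally in $L^2$ by
\[
|\pa\pt v|_{k,m-1}+|\pa v|_{k,m-1}+|F|_{k,m-1}.
\]
Iterating, we obtain
\begin{equation}\label{reg}
\big\||\pa v|_{k,m}\big\|_{L^2(B)}\ls\sum_{j\le m}\big\||\pa\pt^jv|_k\big\|_{L^2(B')}+\big\||F|_{k,m-1}\big\|_{L^2(B')}
\end{equation}
at each time, for unit balls $B$ and fixed enlargements $B'$. Since $\pt$ commutes with $P$, the case $m=0$ applied to $\pt^jv$ gives \eqref{adm} with the same $\ell$.

The case $k=0$ now follows from Proposition \ref{base}. Let $k\ge1$, and assume the proposition for $k-1$ and all $\gamma$ and $\delta$. As $|\pa v|_k\ls T|\pa v|_{k-1,1}$, the exponent $2$ is admissible. We will prove that
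\begin{equation}\label{improve}
\text{if $\sigma$ is admissible, then so is $(1-\rho)\sigma+3\delta$, for every $\delta>0$.}
\end{equation}
Finitely many applications of \eqref{improve} reach any positive exponent. Below, $\mathcal R$ stands for $\mathcal R_\ell(v)$ with a sufficiently large $\ell$.

{\bf The scaling field.}
By \eqref{comm2}, H\"older's inequality, the admissibility of $\sigma$ and the induction hypothesis, for each fixed $m$,
\[
\big\|\mu|PSv|_{k-1,m}\big\|_{\gamma+(1-\rho)\sigma+\delta}\ls\mathcal R .
\]
We apply the induction hypothesis to $Sv$ and to $v$. With $\gamma_1=\gamma+(1-\rho)\sigma+2\delta$, this gives
\begin{equation}\label{Theta}
\|\Theta\|_{\gamma_1}\ls\mathcal R,\qquad \Theta:=\I_{k-1,0}(Sv)+\I_{k-1,1}(v)+\mu|F|_k .
\end{equation}
On any set where $T$ is bounded, $|\pa v|_k\ls\Theta$. So we need only consider large $T$. Let $\eta>0$ be small; it will be fixed in the last step.

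{\bf Outside the cone.}
For a word $D$ of type $(k,0)$, use \eqref{comm1} to write $Dv=w_D+z_D$. Here $w_D$ has the data of $Dv$ and $Pw_D\in\D^{k,0}F$, while $z_D$ has zero data and $|Pz_D|\ls r^{-1}|\pa v|_k$. Proposition \ref{base} gives $\|r^{-1/2}\pa w_D\|_{\gamma_1}\ls\mathcal R$.

For large dyadic $R$, consider the region
\[
\Omega_R=\{\phi-(1+\eta/2)t\ge\eta R/4,\ \ \phi+2t\le6R\}.
\]
It contains $\{q\ge\eta t,\ R\le\phi\le2R\}$, and in it $r\sim R$ and $t\ls R$. Its lateral boundaries are spacelike, and its time slices shrink. With norms taken over these slices, the energy inequality reads
\[
\sum_D\|\pa z_D(t)\|\ls R^{-1}\int_{t_0}^t\sum_D\big(\|\pa z_D(t')\|+\|\pa w_D(t')\|\big)\,dt' .
\]
Gronwall's inequality yields $\sum\|\pa z_D\|_{L^2(\Omega_R)}\ls\sum\|\pa w_D\|_{L^2(\Omega_R)}$. The regions $\Omega_R$ have bounded overlap, so
\begin{equation}\label{out}
\big\|1_{\{q\ge\eta t\}}\,r^{-1/2}|\pa v|_k\big\|_{\gamma_1}\ls\mathcal R .
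\end{equation}

{\bf Inside the cone.}
Let $w=Dv$, with $D$ of type $(k,0)$. If $D$ is empty or contains $S$, then $r^{-1/2}|\pa w|\ls\Theta$. Otherwise
\begin{equation}\label{wb}
|w|\ls r|\pa v|_{k-1},\qquad |Sw|\ls T\big(|\pa Sv|_{k-1}+|\pa v|_{k-1}\big).
\end{equation}
In the region $\{q\le-\eta t/2,\ t\ge t_1\}$, with $t_1$ large, $S/t$ is uniformly timelike. Hence in this region
\[
c|\pa w|^2\le|\nabla w|^2-(\pt w)^2+Ct^{-2}(Sw)^2 .
\]
Let $\psi$ be a cutoff, bounded in $\A$ uniformly in $\tau$, which is supported in this region and in $t\le2\tau$, and which equals one on $\{q\le-\eta t,\ 2t_1\le t\le\tau\}$. Put $\omega=\psi^2/r$, so that $|P\omega|\ls r^{-3}$. We have the identity
\[
\int\omega\big(|\nabla w|^2-(\pt w)^2\big)=\int\omega\,wPw-\frac12\int w^2P\omega .
\]
By \eqref{comm1} and \eqref{wb},
\[
\omega|wPw|\ls\psi^2|\pa v|_{k-1}\big(|F|_k+r^{-1}|\pa v|_k\big)\ls\Theta^2+\Theta\,\psi r^{-1/2}|\pa v|_k .
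\]
The terms $w^2P\omega$ and $\omega t^{-2}(Sw)^2$ are $O(\Theta^2)$. Summing over $D$ and absorbing, we obtain $\int\omega|\pa v|_k^2\ls\int_{T\le C\tau}\Theta^2$. Thus
\begin{equation}\label{in}
\big\|1_{\{q\le-\eta t\}}\,r^{-1/2}|\pa v|_k\big\|_{\gamma_1}\ls\mathcal R .
\end{equation}

{\bf Near the cone.}
Now let $D$ run over the products of at most $k$ of the fields \eqref{local}. By \eqref{cone2} and \eqref{good}, on $\C_I(2\eta)$ we have
\begin{equation}\label{near}
t|PDv|\le C\Big(t|F|_k+\sum_{D'}|\bar\pa D'v|+(\eta+t^{-\rho})|\pa v|_k\Big),
\end{equation}
with $C$ independent of $\eta$. The constant $C$ need not be small, because the cross-section has no symmetry. It will be absorbed by a steep weight.

Let $\gamma_2=\gamma_1+\delta$ and $\omega=\psi^2t^{-2\gamma_2}e^{Kq/t}$. Here $\psi\in\A$ is supported in $\C_I(2\eta)\cap\{t\ge t_1\}$ and equals one on $\C_I(\eta)\cap\{t\ge2t_1\}$. For $w=Dv$, multiply $Pw$ by $\omega\pt w$ and integrate over $t\le\tau$. Let $e$ be the energy density of $w$. Computing as in \eqref{ghost} and dropping the nonnegative term at $t=\tau$, we get
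\begin{multline*}
\int\frac\omega t\Big[\Big(2\gamma_2+\frac{Kq}t\Big)e+\frac K2|\bar\pa w|^2+\frac K2(1-|\nabla\phi|^2)(\pt w)^2\Big]\\
\le\int\omega|\pt w||Pw|+C_{K,\eta,t_1}\int_{\operatorname{supp}\pa\psi}t^{-1-2\gamma_2}|\pa w|^2 .
\end{multline*}
The last integral is $O(\mathcal R^2)$ by \eqref{out} and \eqref{in}, since $\gamma_2>\gamma_1$.

Sum over $D$ and insert \eqref{near}. First choose $K$ so large that the terms $|\pa v|_k|\bar\pa D'v|$ are absorbed by half of the left side. Then choose $\eta$ so small, and $t_1$ so large, that the terms containing $Kq/t$, $K(1-|\nabla\phi|^2)$ and $\eta+t^{-\rho}$ are absorbed as well. The term containing $F$ is handled by the Cauchy--Schwarz inequality, because $\mu\sim t^{1/2}$ here. We conclude that $\int\omega t^{-1}|\pa v|_k^2\ls\mathcal R^2$ uniformly in $\tau$.

Together with \eqref{out} and \eqref{in}, this gives $\|r^{-1/2}|\pa v|_k\|_{\gamma_2}\ls\mathcal R$, which proves \eqref{improve}.
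\end{proof}

\section{Proof of the global existence}

In case (b), fix $\vartheta$ with $\frac12-s<\vartheta<\min(1,\nu-\frac12)$. We may decrease $\delta$ so that $6\delta\le\rho$, and in case (b) so that also
\[
5\delta\le\tfrac12-s,\qquad \delta\le s+\vartheta-\tfrac12 .
\]
Choose $\ell$ so that Proposition \ref{main} holds for all $I$ with $k=5$ and $\gamma\in\{0,1-s\}$, and so that \eqref{base2} holds with $\delta/2$ in place of $\delta$. Set
\[
\kappa=2n-1,\qquad m=n+1,\qquad m'=m+\ell+1,
\]
where $n$ is so large that
\begin{equation}\label{n}
0<\frac{\ell+1}{\kappa-5-m}\le\frac\delta6 .
\end{equation}

To avoid a boundary at a final time, we cut off the nonlinearity. Let $\zeta$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For a parameter $\tau_*\ge t_0/2$, consider
\begin{equation}\label{cut}
\pt^2u^I-\Delta_{\gm_I}u^I=F^I:=\zeta(T/\tau_*)N^I(u)
\end{equation}
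with the given data at $t=t_0$. The cutoff is bounded in $\A$ uniformly in $\tau_*$. Put
\[
\mathsf b=T^{-1}+r^{-5/4}\ \text{ in case (a)},\qquad \mathsf b=T^{-1}\ \text{ in case (b)}.
\]
Suppose that $u$ is a global smooth solution of \eqref{cut} such that
\begin{gather}
\sum_I\big\|T^\delta\mu_I|F^I|_{5,m+\ell}\big\|_{L^2}\le\ep,\label{B1}\\
|\pa u|_{0,n}\le C_1\ep\,\mathsf b\quad\text{for }T\le2\tau_* .\label{B2}
\end{gather}
We will improve both bounds by a factor of two. The implicit constants will be independent of $\tau_*$ and $C_1$, provided that $C_1\ep$ is small.

We begin with the initial bounds
\begin{equation}\label{data}
\big\|r^s|\pa u|_{5,\kappa-5}(t_0)\big\|_{L^2}+\big\||\pa u|_{0,\kappa}(t_0)\big\|_{L^2}+\|r^{s-1}u_0\|_{L^2}\ls\ep .
\end{equation}
The last of these is Hardy's inequality. For the other two, use \eqref{cut} to eliminate time derivatives. At $t=t_0$, the function $\pa^\beta\pa u$ becomes a sum of terms $a\prod_{i=1}^p\pa_x^{\beta_i}\pa u$, where $p\ge1$, $|a|\ls r^{-j}$, and
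\[
\sum|\beta_i|\le|\beta|\le j+\sum|\beta_i|+p-1 .
\]
By \eqref{small}, the embedding $H^1\subset L^6$ on dyadic annuli, and the embedding $W^{1,6}\subset L^\infty$ on unit balls, each factor with $|\beta_i|\le\kappa/2$ is $O(\ep r^{-\min(|\beta_i|+1,5)})$. We put the highest order factor in $L^2$. This gives $\|r^{s+\min(|\beta|,5)}\pa^\beta\pa u(t_0)\|_{L^2}\ls\ep$ for $|\beta|\le\kappa$, and \eqref{data} follows.

Write $\I^I_{k,j}=\I_{k,j}(u^I)$, with the weights of the component $I$. By \eqref{B1}, \eqref{data} and Proposition \ref{main},
\begin{equation}\label{low}
\|\I^I_{5,m}\|_\delta\ls\ep .
\end{equation}

\subsection{Higher energy}
We claim that
\begin{equation}\label{high}
\big\||\pa u|_{0,\kappa}(t)\big\|_{L^2}\ls\ep t^\delta .
\end{equation}
Define
\[
\mathcal E(\tau)=\sup_{t\le\tau}\big\||\pa u|_{0,\kappa}(t)\big\|_{L^2}^2,\qquad
\mathcal B(\tau)=C_1\ep\int_{t_0}^\tau\!\!\int\mathsf b\,|\pa u|_{0,\kappa}^2 .
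\]
For $j\le\kappa$, the function $w=w_j=\pt^ju$ satisfies
\begin{equation}\label{lin}
b_I\varrho_I(\pt^2-\Delta_{\gm_I})w^I=H^{\beta\gamma}_{IK}\pa_\beta\pa_\gamma w^K+O\big(C_1\ep\,\mathsf b\,|\pa u|_{0,\kappa}\big),
\end{equation}
where $H^{\beta\gamma}_{IK}=b_I\varrho_I\zeta Q^{I,\alpha\beta\gamma}_{JK}\pa_\alpha u^J$. By \eqref{sym}, $H$ is symmetric in both pairs of indices. By \eqref{B2}, $|H|+|\pa H|\ls C_1\ep\,\mathsf b$. Therefore
\begin{multline*}
\int H^{\beta\gamma}_{IK}\pa_\beta\pa_\gamma w^K\pt w^I\,dx\\
=\frac d{dt}\int\Big(H^{0\gamma}_{IK}\pa_\gamma w^K\pt w^I-\frac12H^{\beta\gamma}_{IK}\pa_\beta w^I\pa_\gamma w^K\Big)dx
+O\Big(C_1\ep\int\mathsf b|\pa w|^2\Big).
\end{multline*}
So the energy of $w_j$ up to time $\tau$ is $O(\ep^2+\mathcal B(\tau))$. We recover the spatial derivatives from \eqref{reg} with $k=0$, absorbing the term $|F|_{0,\kappa-1}\ls C_1\ep|\pa u|_{0,\kappa}$. This gives
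\begin{equation}\label{EB}
\mathcal E\ls\ep^2+\mathcal B .
\end{equation}
In case (b) we have $\mathcal B(\tau)\le C_1\ep\int_{t_0}^\tau\mathcal E(t)\,dt/t$, and Gronwall's inequality proves \eqref{high}.

In case (a), fix $0<\sigma<\rho/2$ and put $\mathcal L(\tau)=\int_{t_0}^\tau\int r^{-1-2\sigma}|\pa u|_{0,\kappa}^2$. We will show that
\begin{equation}\label{LB}
\mathcal L\ls\ep^2\tau^{2\delta}+\mathcal E+\mathcal B .
\end{equation}
Since $\mathcal B\le C_1\ep\big(\mathcal L+\int_{t_0}^\tau\mathcal E(t)\,dt/t\big)$, the bounds \eqref{EB} and \eqref{LB} again imply \eqref{high}.

We use one multiplier for all components, built as in Doi \cite{Do} from the geodesic flow of $\gm=\gm_1$. Let $\phi=\phi_1$. Let $f=\exp(-(\phi-R)^{-2\sigma})$ for $\phi>R$, and $f=0$ otherwise. We have $\nabla^2\phi=\phi^{-1}(\gm-d\phi^2)+O(r^{-1-\rho})$. Hence, if $R$ is large, the symbol $a_0=f\,\gm(d\phi,\xi)$ satisfies
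\[
\{|\xi|^2,a_0\}=2f'\gm(d\phi,\xi)^2+2f\,\nabla^2\phi(\xi,\xi)\gtrsim f\,r^{-1-2\sigma}|\xi|^2 .
\]
Take nonnegative $\psi,\chi\in C_0^\infty(X)$, with $\psi=1$ on $\{\phi\le R+1\}$ and $\chi=1$ near the support of $\psi$. Let $\gamma_{x,\xi}$ be the unit speed geodesic determined by $(x,\xi)$, and set
\[
a_1(x,\xi)=-\chi(x)|\xi|\int_0^\infty\psi(\gamma_{x,\xi}(t'))\,dt' .
\]
This is smooth for $\xi\ne0$, because $\gm$ is non-trapping. Outside the support of $\nabla\chi$ we have $\{|\xi|^2,a_1\}=2\psi|\xi|^2$, and on that support $f\gtrsim1$. So, for large $K$,
\[
\{|\xi|^2,Ka_0+a_1\}\gtrsim r^{-1-2\sigma}|\xi|^2 .
\]
Let $A=KA_0+A_1$, where $A_0=f\nabla\phi\cdot\nabla+\frac12\Div(f\nabla\phi)$ and $A_1$ is a skew-adjoint pseudodifferential operator with compactly supported kernel and principal symbol $ia_1$. G\aa rding's inequality on a compact set, and direct computation outside it, give
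\[
\operatorname{Re}\la-\Delta_\gm w,Aw\ra\ge c\int r^{-1-2\sigma}|\nabla w|^2-C\int r^{-3}|w|^2 .
\]

For $1\le j\le\kappa$, pair \eqref{lin} with $Aw_j$, take real parts and integrate in time. The densities $\varrho_I$ are proportional, so $A$ is skew-adjoint for all of them. Note that $|w_j|\le|\pa u|_{0,\kappa}$ and that $\mathsf b\gtrsim1$ on compact subsets of $X$. Up to errors $O(\mathcal E+\mathcal B)$, one integration by parts turns the term containing $H$ into
\[
-\operatorname{Re}\iint H^{\beta\gamma}_{IK}\pa_\gamma w^K\,\overline{A\pa_\beta w^I}.
\]
By the symmetry of $H$ and the skew-adjointness of $A$, this is a quadratic form in $\pa w$ whose coefficients are commutators of $A$ with $H/\varrho_1$. It is $O(\mathcal B)$, directly for $A_0$ and by Calder\'on's commutator estimate for $A_1$.

Pairing \eqref{lin} with $r^{-1-2\sigma}w_j$ controls $\pt w_j$ in terms of $\nabla w_j$, with the same errors. Since $w_j=\pt w_{j-1}$, we arrive at
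\[
\int_{t_0}^\tau\!\!\int r^{-1-2\sigma}|\pa w_j|^2\ls\mathcal E+\mathcal B+\int_{t_0}^\tau\!\!\int r^{-1-2\sigma}|\pa w_{j-1}|^2 .
\]
For $j=0$ the left side is $O(\ep^2\tau^{2\delta}+\mathcal E)$: use \eqref{low} where $r\le\tau$ and the energy where $r\ge\tau$. Induction on $j$, followed by \eqref{reg}, proves \eqref{LB}.

\subsection{Lower energy}
Since $\I^I_{5,\kappa-5}\ls T^5|\pa u|_{0,\kappa}$, the bound \eqref{high} gives $\|\I^I_{5,\kappa-5}\|_6\ls\ep$. We interpolate this with \eqref{low} in the number of ordinary derivatives. This can be done on unit space-time cubes, on which the weights are essentially constant. In view of \eqref{n}, we obtain the first of the bounds
\begin{equation}\label{mid}
\|\I^I_{5,m'}\|_{2\delta}\ls\ep,\qquad \I^I_{2,m'}\ls\ep T^{2\delta}(Tr^2\dd)^{-1/2},
\end{equation}
and the second follows from Lemma \ref{sob}. Let $\I=\sum_J\I^J_{5,m'}$.

By the Leibniz rule, $|F^I|_{5,m+\ell}$ is bounded by products $|\pa u^J|_{k_1,m'}|\pa u^K|_{k_2,m'}$ with $k_1+k_2\le5$. One of $k_1$ and $k_2$ is at most two, so such a product is at most
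\begin{equation}\label{prod}
C\ep\,T^{2\delta}\,\mu_J\mu_K\,(Tr^2\dd)^{-1/2}\,\I .
\end{equation}

{\bf Non-resonance.}
Off the cones we have $\dd\sim r$, so $\mu_I\mu_J\mu_K(Tr^2\dd)^{-1/2}\ls T^{-1/2}$. On $\C_{J'}(\eta_0)$, suppose that one of $I,J,K$ differs from $J'$. The corresponding weight is $O(\dd^{1/2}T^{1/3})$, and therefore
\[
\mu_I\mu_J\mu_K(Tr^2\dd)^{-1/2}\ls T^{-1/6}.
\]

{\bf Resonance.}
There remains the term $N^I_{II}$ on $\C_I(\eta_0)$. By Lemma \ref{null} and the definition of $\I^I_{k,j}$, we may replace $\mu_J\mu_K$ in \eqref{prod} by $(\dd^{1/2}+T^{1/2-\rho})T^{1/2}$. After multiplication by $\mu_I(Tr^2\dd)^{-1/2}$, this is $O(T^{-\rho})$.

Altogether, $T^\delta\mu_I|F^I|_{5,m+\ell}\ls\ep T^{3\delta-\rho}\I$. Since $\rho>5\delta$, it follows from \eqref{mid} that
\begin{equation}\label{B1new}
\sum_I\big\|T^\delta\mu_I|F^I|_{5,m+\ell}\big\|_{L^2}\ls\ep^2 .
\end{equation}
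This improves \eqref{B1}. We also record a consequence of \eqref{prod} and $\mu_J\le r^{1/2}$:
\begin{equation}\label{Fb}
\big\|(T\dd)^{1/2}|F|_{5,m+\ell}\big\|_{4\delta}\ls\ep^2 .
\end{equation}

\subsection{Pointwise decay}
Fix $I$ and write $u$ and $F$ for $u^I$ and $F^I$. By \eqref{low} and Lemma \ref{sob},
\begin{equation}\label{pw}
|\pa u|_{2,m}\ls\ep T^\delta\mu\,(Tr^2\dd)^{-1/2},\qquad |\Gamma u|_{2,m}\ls\ep T^{-1/2+\delta}\ \text{ on }\C_I(\eta_0).
\end{equation}
Choose $c>0$ so that $\{\phi\le2ct\}$ meets none of the sets $\C_J(3\eta_0)$. Where $\phi\ge ct/2$, outside $\C_I(\eta_0)$, we have $r\sim T$ and $\mu\ls\dd^{1/2}T^{1/3}$. So there $|\pa u|_{0,n}\ls\ep T^{-7/6+\delta}\le\ep/T$.

{\bf Near the cone.}
On $\C_I(\eta_0)$, Lemma \ref{sob} and \eqref{B1} give $|F|_{0,n}\ls\ep T^{-2-\delta}$. By \eqref{cone1} and \eqref{pw}, for $j\le n$,
\[
|L(\phi\,\pt^{j+1}u)|\ls\ep\big(T^{-1-\delta}+T^{-3/2+\delta}+T^{-1-\rho+\delta}\big).
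\]
We integrate backward along $L$, which preserves $q$ and $y$, until $|q|=\eta_0t$ or $t=t_0$. At that point $|\phi\,\pt^{j+1}u|\ls\ep$ by \eqref{pw}. Hence $|\pt^{j+1}u|\ls\ep/T$. Finally, by \eqref{split},
\[
|\pa u|_{0,n}\ls\sum_{j\le n}|\pt^{j+1}u|+r^{-1}|\Gamma u|_{0,n}\ls\ep/T .
\]

{\bf Near the origin.}
Where $\phi\le2ct$, \eqref{pw} gives
\[
|\pa u|_{0,n}\ls\ep T^{-1/2+\delta}r^{-1}\le\ep r^{-5/4}.
\]
This is what we need in case (a).

In case (b) we consider $W=\int_{t_0}^tu\,dt'$, which solves
\[
PW=u_1+\int_{t_0}^tF\,dt',\qquad (W,\pt W)(t_0)=(0,u_0).
\]
At $t=t_0$ we have $|\pa W|_{5,m+\ell}\ls|u_0|+r|\pa u|_{5,m'}$. By \eqref{data}, therefore, $[W]_{1-s,5,m+\ell}\ls\ep$. At the same time,
\[
|PW|_{5,m+\ell}\ls|\pa u|_{5,m'}+r|F|_{5,m+\ell}\ls|\pa u|_{5,m'},
\]
where the last norm is that of the full solution and we used the pointwise bound in \eqref{mid}. By the second relation in \eqref{brackets}, $|\pt DPW|\ls|F|_{5,m+\ell}$ for all words $D$ of type $(5,m+\ell)$. Thus
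\[
|PW|_{5,m+\ell}(t,x)\ls|\pa u|_{5,m'}(t_0,x)+\int_{t_0}^t|F|_{5,m+\ell}(t',x)\,dt' .
\]

We estimate $r^{1/2}$ times the right side in $L^2(\{T\le\tau\})$. By \eqref{data}, the first term contributes $O(\ep\tau^{1-s})$. For the second term, note that for fixed $x$
\[
\int_{T\le\tau}\frac{r}{T\dd}\,dt'\ls\log(2+\tau).
\]
By the Cauchy--Schwarz inequality and \eqref{Fb}, it contributes $O(\ep^2\tau^{1/2+5\delta})$, which is also $O(\ep\tau^{1-s})$. Proposition \ref{main} now gives $\|\I_{5,m}(W)\|_{1-s+\delta}\ls\ep$.

By Lemma \ref{sob}, $|\pa W|_{2,m}\ls\ep t^{1/2-s+\delta}r^{-1}$ where $\phi\le2ct$. In this region $t\pt$ belongs to $\V$. With $\Xi=\ep t^{-3/2-s+\delta}$, it follows that
\[
|\pa u|_{0,m}\ls t\,\Xi/r,\qquad |\pt\pa u|_{0,m}\ls\Xi/r .
\]
These bounds hold for every component, after decreasing $c$ if necessary. By \eqref{B2}, $|F|_{0,n}\ls C_1\ep\,\Xi/r$, and hence $|\Delta u|_{0,n}\ls\Xi/r$. Also $|\pa u|\ls\Xi$ on $\phi=2ct$.

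For large $t$, Lemma \ref{ell} with $R=2ct$ yields
\[
|\nabla u|\ls\Xi\,t^{1-\vartheta}\le\ep/t\qquad\text{where }\phi\le ct .
\]
Schauder estimates on unit balls extend this to the spatial derivatives of $\nabla u$ of order at most $n$, where $\phi\le ct/2$. Integrating $\nabla\pt u$ inward from $\phi=2ct$ gives $|\pt u|\ls\Xi\log t$. All the other derivatives are covered by the bound for $\pt\pa u$. Bounded times are covered by \eqref{pw}.

We have shown that, in both cases and at every point,
\begin{equation}\label{B2new}
|\pa u|_{0,n}\le C_2\ep\,\mathsf b,
\end{equation}
with $C_2$ independent of $C_1$ and $\tau_*$.

\subsection{Conclusion of the proof}
Take $C_1=2C_2$, and then take $\ep_0$ small. Consider the set of $\tau_*\ge t_0/2$ for which \eqref{cut} has a global smooth solution satisfying \eqref{B1} and \eqref{B2}. It contains $t_0/2$, because the equation is then linear and the two conditions are empty.

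This set is open. Indeed, \eqref{cut} is linear outside a compact subset of space-time, and both conditions involve only that compact set. By the local theory for symmetric quasilinear systems, solutions there depend continuously on $\tau_*$ in $C^\infty$. The bounds \eqref{B1new} and \eqref{B2new} leave room for a perturbation.

The set is also closed. The uniform $C^2$ bound \eqref{B2new} gives locally uniform bounds on all higher derivatives, so we can pass to a limit in $\tau_*$.

Thus \eqref{cut} is globally solvable for every $\tau_*$. By finite propagation speed and local uniqueness, the solutions agree on any compact set once $\tau_*$ is large. They define the unique global smooth solution of \eqref{pde}. It inherits \eqref{high}, \eqref{B1} and the pointwise bounds proved above.

Finally, by \eqref{base2} and \eqref{B1}, the integral of $U(-t)(0,N^I(u))$ over any subinterval of $[\tau/2,\tau]$ has energy norm $O(\ep\tau^{-\delta/2})$. Summing over dyadic $\tau$ shows that the energy of $u^I$ is bounded and that $U(-t)(u^I,\pt u^I)$ converges as $t\to\infty$. This completes the proof of Theorem \ref{thm}. \qed

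\end{document}
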